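\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lap}{\overline{\Delta}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Grad}{\overline{grad}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the Ruh--Vilms theorem for hypersurfaces in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ramos and Ripoll computed the Laplacian of the Gauss map of a hypersurface in a symmetric space, and deduced that this map is harmonic exactly when the mean curvature is constant. We give a short, self-contained proof of their theorem. The components of the Gauss map are the derivatives of the signed distance function along Killing fields, and Killing fields commute with the Laplacian. Neither the Codazzi equation nor the general variation formula for the mean curvature is needed, and the harmonicity criterion is obtained without using the curvature tensor. We also include a proof of their extension of the Hoffman--Osserman--Schoen theorem.
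\end{abstract}

\section{Introduction}

By a classical result of Ruh and Vilms \cite{RV}, the hypersurfaces of constant mean curvature (CMC) in $\R^n$ are those with harmonic Gauss map. Versions of this result were obtained in \cite{EFFR} for Lie groups with a bi-invariant Riemannian metric, and in \cite{BR} for their quotients.

\bigskip

\'A. Ramos and J. Ripoll \cite{RR} treated all symmetric spaces $N^n=\G/\K$. Each tangent space of $N$ has a natural isometric embedding $\Gamma$ in the Lie algebra $\g$ of $\G$, and the Gauss map of a hypersurface $M$ with unit normal $\eta$ is $\N=\Gamma(\eta)$. Their main result (Theorem 1 and Corollary 1 of \cite{RR}) is the formula
\begin{equation}\label{main}
\Delta\N=-(n-1)\,\Gamma(\grad H)-\left(\|B\|^2+\Ric(\eta)\right)\N ,
\end{equation}
together with its consequence that $\N$ is harmonic if and only if $M$ has CMC.\footnote{We follow the numbering of the May 2014 version of \cite{RR}. The first coefficient is printed there as $n$. When $H$ is the average of the principal curvatures, its value is $\dim M=n-1$.} Later work deals with parallel normal fields in higher codimension \cite{BuR} and with flat ambient connections with torsion \cite{Le}.

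\bigskip

The proof in \cite{RR} consists of quoting the scalar form of (\ref{main}), a formula of S. Fornari and J. Ripoll \cite[Proposition 1]{FR} for the Laplacian of $f=\langle X,\eta\rangle$, where $X$ is a Killing field. We know of two earlier ways to prove that formula.

The first is to differentiate $f$ twice along $M$, as in \cite[Proposition 1]{AAA}. One handles the derivative of the shape operator with the Codazzi equation, and the second derivatives of $X$ with a separate curvature computation. Each produces a mixed Ricci term, and these cancel at the end.

The second is to move $M$ by the flow of $X$ and observe that $H$ does not change (compare \cite{BCE}). This is immediate once the variation of $H$ under an arbitrary deformation is known. The work then lies in that variation formula, which contains the desired identity and is usually derived by computing the variations of the metric, the normal and the second fundamental form (see \cite{HP}).

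\bigskip

The proof given here avoids both computations. Let $r$ be the signed distance to $M$ and let $\Lap$ be the Laplacian of $N$. The function $Xr$ extends $f$ and is constant on the geodesics normal to $M$. Hence, along $M$,
\[
\Delta f=\Lap(Xr)=X(\Lap r).
\]
Since $\Lap r=-(n-1)H$ on $M$, this line already yields the harmonicity criterion. Curvature enters only when we identify the coefficient of $\N$ in (\ref{main}), which is the normal derivative of $\Lap r$, and there we need only the definition of the curvature tensor.

\bigskip

The ingredients are classical: the Gauss lemma, the Clairaut--Noether conservation law along geodesics, and the Riccati equation of parallel hypersurfaces. The closest precedent we know for the method is Euclidean shape calculus, where tangential derivatives are computed from extensions that are constant along normals, and the mean curvature and its variation are computed from the signed distance (see \cite{DZ}, \cite{HR} and \cite[Section 2]{CMP}). Our contribution is to apply this calculus to $Xr$ in a curved space, where the Killing equation makes $Xr$ such an extension. We have not found this proof of (\ref{main}) in the literature.

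\bigskip

In Section \ref{gauss} we recall the Gauss map and prove the main theorem. Section \ref{hos} contains its principal application in \cite{RR}, an extension of the Hoffman--Osserman--Schoen (HOS) theorem \cite{HOS}. That section is included for completeness and claims no new method. The results of \cite{RR} on quadratic differentials are not discussed.

\section{The Gauss map in a symmetric space and its Laplacian}\label{gauss}

Throughout, $M^{n-1}$ is a connected hypersurface immersed in $N^n$, oriented by a unit normal field $\eta$. We write $\nabla$, $\Grad$, $\Lap$ for the connection, gradient and Laplacian of $N$, and $\grad$, $\Delta=\dv\grad$ for the gradient and Laplacian of $M$. The shape operator is $A=-\nabla\eta$, the mean curvature is $H=\tr A/(n-1)$, and the second fundamental form $B$ has squared norm $\|B\|^2=\tr A^2$. Finally, $\Ric(v)$ is the trace of $E\mapsto R(E,v)v$, where $R(E,F)=[\nabla_E,\nabla_F]-\nabla_{[E,F]}$.

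\subsection{Preliminaries}

Our setting is that of \cite{RR}. The symmetric space is written as $N=\G/\K$, where $\G$ has a bi-invariant pseudo-Riemannian metric for which $\pi:\G\to N$ is a pseudo-Riemannian submersion. (Such a metric is built from multiples of the Killing forms of the irreducible factors and the Euclidean metric of the flat factor.) Each $V\in\g$ generates isometries $\exp(tV)$ of $N$, whose Killing field is
\[
\zeta(V)(p)=d\pi_x(dR_xV),\qquad p=\pi(x),
\]
with $R_x$ the right translation by $x$.

For $u\in T_pN$, let $\tilde u\in T_x\G$ be its horizontal lift and set $\Gamma_p(u)=dR_x^{-1}\tilde u\in\g$. The linear map $\Gamma_p$ preserves inner products, because the lift and the translation do. Moreover $\langle\Gamma_p(u),V\rangle=\langle\tilde u,dR_xV\rangle$, so that, $\tilde u$ being horizontal,
\begin{equation}\label{adjoint}
\langle\Gamma_p(u),V\rangle=\langle u,\zeta(V)(p)\rangle\qquad\text{for all }V\in\g .
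\end{equation}
As the metric of $\g$ is nondegenerate, this also shows that $\Gamma_p$ does not depend on $x$. The \emph{Gauss map} of $M$ is
\[
\N:M\to\mathbb{S}=\{V\in\g;\ \langle V,V\rangle=1\},\qquad \N(p)=\Gamma_p(\eta(p)).
\]

\subsection{Harmonicity of $\N$ and constancy of $H$}

\begin{theorem}[Ramos--Ripoll]\label{thm}
The Gauss map of $M$, regarded as a function with values in $\g$, satisfies
\[
\Delta\N=-(n-1)\,\Gamma(\grad H)-\left(\|B\|^2+\Ric(\eta)\right)\N .
\]
\end{theorem}

\begin{proof}
The statement is local, so we may assume that $(r,p)\mapsto\exp_p(r\eta(p))$ identifies $(-\varepsilon,\varepsilon)\times M$ with an open set $U\subseteq N$. By the Gauss lemma the metric of $U$ is $dr^2+g_r$, where the $g_r$ are metrics on $M$. Extend $\eta$ to $U$ as $\partial_r=\Grad r$, so that $\nabla_\eta\eta=0$.

Given $V\in\g$, put $X=\zeta(V)$ and $f=Xr=\langle X,\eta\rangle$. By (\ref{adjoint}), $f=\langle\N,V\rangle$ on $M$. Since $\nabla X$ is skew-symmetric,
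\[
\partial_rf=\langle\nabla_\eta X,\eta\rangle=0\quad\text{on }U .
\]
But $\Lap=\partial_r^2+(\Lap r)\,\partial_r+\Delta_{g_r}$, and so $\Lap f=\Delta f$ on $M$. Also, $X$ commutes with $\Lap$, because its flow consists of isometries. Therefore, on $M$,
\[
\langle\Delta\N,V\rangle=\Lap(Xr)=X(\Lap r)=\langle\Gamma(\Grad\Lap r),V\rangle ,
\]
the last equality being (\ref{adjoint}). As $V$ is arbitrary,
\begin{equation}\label{key}
\Delta\N=\Gamma(\Grad\Lap r).
\end{equation}

It remains to read off the two components of $\Grad\Lap r$. We have $\Lap r=\tr S$, where $SE=\nabla_E\eta$. Here $S\eta=0$, and $S=-A$ on $TM$. Thus $\Lap r=-(n-1)H$ on $M$, and the tangential component is $-(n-1)\grad H$.

For the normal component, let $E$ be a field parallel along the normal geodesics. Then $[E,\eta]=SE$, so the definition of $R$ gives
\[
R(E,\eta)\eta=-\nabla_\eta(SE)-S^2E .
\]
Taking the trace in an orthonormal frame of such fields, we get $\Ric(\eta)=-\partial_r\tr S-\tr S^2$. Hence $\partial_r\Lap r=-\|B\|^2-\Ric(\eta)$ on $M$, and the theorem follows from (\ref{key}).
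\end{proof}

\begin{corollary}[Ramos--Ripoll]\label{cor}
Each of these conditions implies the other two:
\begin{description}
\item[(i)] $H$ is constant;
\item[(ii)] $\N:M\to\mathbb{S}$ is a harmonic map;
\item[(iii)] $\Delta\N=-\left(\|B\|^2+\Ric(\eta)\right)\N$.
\end{description}
\end{corollary}

\begin{proof}
The position vector is a unit normal to $\mathbb{S}$, so the tension field of $\N$ is the part of $\Delta\N$ orthogonal to $\N$. Since $\Gamma$ preserves inner products and $\grad H\perp\eta$, this part is $-(n-1)\Gamma(\grad H)$. Thus both (ii) and (iii) say that $\Gamma(\grad H)=0$. This is equivalent to (i), because each $\Gamma_p$ is injective and $M$ is connected.
\end{proof}

\noindent\textbf{Remark.} The normal component of $\Grad\Lap r$ contributes only a multiple of $\N$ to (\ref{key}). So the equivalence of (i) and (ii) does not need the last paragraph of the proof of Theorem \ref{thm}, which is the only place where the curvature of $N$ is used.

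\section{The HOS theorem in dimension 3}\label{hos}

We now deduce Theorem 5 of \cite{RR}; see \cite{FR,MMR} for related results in other ambient spaces. In the case of the disk, \cite{RR} quotes a result of Fischer-Colbrie and Schoen \cite{FS}. We write out a condensed form of their argument instead. In the case of the plane, \cite{RR} assumes that $\zeta(V)$ is bounded on $M$, which is not needed for the alternative stated below.

\begin{theorem}
Suppose that $n=3$ and put $\Ric_N=\min_{|v|=1}\Ric(v)$. Let $M$ be complete, with constant mean curvature $H$ satisfying $2H^2+\Ric_N\geq0$, and let $\hat M$ be its universal covering. Suppose that $\langle\N,V\rangle\leq0$ on $M$ for some nonzero $V\in\g$.
\begin{description}
\item[a)] If $\hat M$ is conformally the disk, then the isometries $\exp(tV)$ preserve $M$.
\item[b)] If $\hat M$ is conformally the plane or the sphere, then either these isometries preserve $M$, or $M$ is totally umbilical and $\Ric(\eta)=\Ric_N$.
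\end{description}
\end{theorem}

\begin{proof}
Lift $u=-\langle\N,V\rangle\geq0$ and $q=\|B\|^2+\Ric(\eta)$ to $\hat M$. By Corollary \ref{cor} and the hypothesis,
\begin{equation}\label{jacobi}
\Delta u=-qu,\qquad q\geq 2H^2+\Ric_N\geq0 .
\end{equation}
So $u$ is superharmonic, and by the maximum principle either $u\equiv0$ or $u>0$. If $u\equiv0$, then $\zeta(V)$ is tangent to $M$ by (\ref{adjoint}). It induces a Killing field of $M$, which is complete because $M$ is, and hence $\exp(tV)$ preserves $M$. Assume from now on that $u>0$.

In case b), $u$ is constant by Liouville's theorem for positive superharmonic functions. Then $q=0$, and (\ref{jacobi}) forces $\Ric(\eta)=\Ric_N$ and $\|B\|^2=2H^2$. The last equality means that $M$ is totally umbilical.

In case a) we derive a contradiction. If $K$ is the Gauss curvature of $M$ and $E_1,E_2$ is an orthonormal tangent basis, the Gauss equation gives
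\[
q+2K=4H^2+\Ric(E_1)+\Ric(E_2)\geq0 .
\]
Since $q\geq0$, it follows that $q+K\geq0$. Write the metric of $\hat M$ as $h^{-2}|dz|^2$ on the unit disk, with $h>0$. Then $\Delta\log h=K$ and $\int_{\hat M}h^2=\pi$. The field $Y=\grad\log(h/u)$ satisfies
\[
\dv Y=K+q+|\grad\log u|^2\geq|\grad\log h-Y|^2 ,
\]
and therefore $\dv(h^2Y)\geq|\grad h|^2+h^2|Y|^2$. For a compactly supported Lipschitz function $\varphi$, integration by parts yields
\begin{align*}
\int\varphi^2\left(|\grad h|^2+h^2|Y|^2\right)
&\leq-2\int\varphi h^2\langle\grad\varphi,Y\rangle\\
&\leq\int\varphi^2h^2|Y|^2+\int h^2|\grad\varphi|^2 .
\end{align*}
By completeness we may take $\varphi=1$ on the geodesic ball $D_\rho$ of radius $\rho$ about a fixed point, with $|\grad\varphi|\leq1/\rho$. Then $\int_{D_\rho}|\grad h|^2\leq\pi/\rho^2$ for every $\rho>0$, so $h$ is constant. This makes $\hat M$ a Euclidean disk of finite radius, contrary to completeness.
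\end{proof}

\end{document}
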